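# Escape of Lévy flights from a medium with nonhomogeneous traps: five scaling regimes and their amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk with long jumps (index $\alpha$) and long rests (index $\beta$) is considered in a medium whose trap density varies as $|x|^\theta$. The escape rate $\nu$, i.e. the mean inverse time of exit from a region of size $L$, has so far been studied for this walk by simulations. Its exact large-$L$ asymptotics is derived in any dimension and for general jump and waiting time distributions, together with that of all other negative moments. The exponent $z=\alpha/\beta+\theta$ selects one of five laws: $L^{-\alpha}$, $L^{-\alpha}\ln L$, $L^{-z}$, $(\ln L)^{-1/\beta}$ or a nonzero constant. Every amplitude is identified, and the early-time first passage distribution is obtained. The dependence of $\nu$ on $\theta$ observed for Lévy flights in small systems is reversed in large and strongly nonhomogeneous ones. In the Langevin description, $\nu$ is infinite for every $\alpha<2$ and a finite numerical value is set by the time step.

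## I. Introduction

A continuous time random walk (CTRW) with an algebraic waiting time distribution has no mean first passage time [2], and the speed of escape from a bounded region must be measured differently. One can average the inverse of the escape time $T$, as is done for random searches [3]. This average is sensitive to rare, fast trajectories. It therefore need not follow the scaling of the typical escape time, especially when a single jump can cross the whole system.

Srokowski [1] studied the rate $\nu=\mathbb E[1/T]$ for stable jumps and stable rests whose duration is proportional to a power-law trap density [4]. He evaluated $\nu$ numerically at fixed system size in one and two dimensions, and obtained the first passage distribution analytically for Gaussian jumps in one dimension. He concluded that for Lévy flights the rate falls as the nonhomogeneity becomes stronger, and that the Gaussian case is exceptional.

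Related escape problems have since been treated for Lévy walks with position-dependent rests [5], for Markov processes subordinated to a position-independent clock [6], and for diffusion with a position-dependent memory exponent [7]. For homogeneous Lévy flights, the escape probability at short times is linear in time [8,9]. Vezzani and Burioni [10] estimated fast exits of several jump processes by a heuristic single big jump argument. That principle is a theorem for the maximum of a one-dimensional walk over a random time interval [11]. A change of scaling with the order of the moment is known for positive moments of diffusive first passage times [12]. To our knowledge, none of these works determines how $\nu$ depends on the size of a nonhomogeneous system.

In this paper we solve that problem asymptotically in the whole parameter range of Ref. [1] and beyond it. The rests are converted into a position-dependent killing of the walk, and the lifetime of the killed walk is estimated. Sec. II defines the model and this representation. Sec. III states the results, which are proved in Secs. IIIA and IIIB. The amplitudes are evaluated in Sec. IIIC, and Sec. IIID deals with the Langevin equations.

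## II. Position-dependent rests and the killed random walk

The walk in $\mathbb R^d$ is defined, as in Ref. [1], by

$$X_{n+1}=X_n+J_{n+1},\qquad t_{n+1}=t_n+g(X_n)\,\xi_n,\qquad g(x)=|x_\parallel|^\theta,\tag{1}$$

where $t_0=0$ and $x_\parallel$ consists of the first $m\le d$ components of $x$. The traps are isotropic for $m=d$, while $d=2$, $m=1$ is the nonisotropic case of Ref. [1]. The escape takes place at the step $N=\min\{n:|X_n|\ge L\}$ and at the time $T=t_N$. All the $J_n$, the $\xi_n$ and $X_0$ are independent, and we make three assumptions.

(a) The jumps have a common symmetric distribution and $J_\parallel$ has a bounded density. The sums $S_n=J_1+\dots+J_n$ satisfy $n^{-1/\alpha}S_n\to Z_1$ in distribution, where $Z_\tau$ is a nondegenerate symmetric $\alpha$-stable process. If $\alpha=2$, all moments of $J$ are finite.

(b) The $\xi_n>0$ have a common Laplace transform $\tilde w(u)$ with $1-\tilde w(u)\simeq u^\beta$ as $u\to0$, where $0<\beta\le1$.

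(c) $|X_0|\le r_0$ and $g_0\le g(X_0)<\infty$ for some constants $r_0,g_0>0$.

Here $\simeq$ means that the ratio tends to one. We put

$$\gamma=-\theta\beta,\qquad V=g^\beta=|x_\parallel|^{-\gamma},\qquad z=\frac{\alpha}{\beta}+\theta=\frac{\alpha-\gamma}{\beta},\qquad \rho=\frac\alpha z\ \ (z>0),$$

and require that

$$\gamma<m\quad\text{or}\quad\alpha<m.\tag{2}$$

Ref. [1] has stable jumps, $\tilde w(u)=e^{-u^\beta}$ with $\beta<1$, and $-m\le\theta\le0$, so all its cases are included. Below, $C$ and $c$ denote positive constants independent of $L$, $u$, the step number and the position.

We need three standard consequences of (a) [13]. First,

$$\mathbb P(|J|\ge\lambda)\le\mathbb E\min(|J|^2/\lambda^2,1)\le C\lambda^{-\alpha},\qquad \lambda^\alpha\,\mathbb P(|J|\ge\lambda)\to\kappa\quad(\alpha<2),\tag{3}$$

where $\kappa>0$ is the rate of jumps of $Z$ longer than one. Second, $X^L_\tau=L^{-1}X_{\lfloor L^\alpha\tau\rfloor}$ converges in distribution to $Z_\tau$ in the Skorokhod topology. Third, by the local limit theorem, the density of $(S_k)_\parallel$ is at most $Ck^{-m/\alpha}$. Hence

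$$\mathbb E\,|(X_k)_\parallel|^{-r}\le Ck^{-r/\alpha}\qquad(0\le r<m,\ k\ge1).\tag{4}$$

For $z>0$, the continuum quantities that will appear are

$$B_\tau=\int_0^\tau V(Z_{\tau'})\,d\tau',\qquad \sigma=\inf\{\tau:|Z_\tau|\ge1\},\qquad K=\int_0^\infty\mathbb E\,e^{-B_\tau}d\tau,\tag{5}$$

with $Z_0=0$. By Eq. (2), $\gamma<\min(\alpha,m)$ in this case, so $B_\tau$ is finite.

The rests can be averaged out exactly. The function $\psi=-\ln\tilde w$ is increasing and $\psi(y)\simeq y^\beta$ near zero, so that

$$\psi(y)\ge c\min(y^\beta,1).\tag{6}$$

For a given path, the mean of $e^{-ut_n}$ is $e^{-W_n(u)}$, where $W_n(u)=\sum_{k<n}\psi(ug(X_k))$. Let $\mathcal E$ be an independent exponential variable with unit mean, and define the lifetime $\eta_u=\min\{n:W_{n+1}(u)>\mathcal E\}$. It is a stopping time with respect to the history $(\mathcal E,X_0,\dots,X_n)$, and

$$\Phi_L(u)\equiv\mathbb E\,e^{-uT}=\mathbb P(N\le\eta_u),\qquad U(u)\equiv\mathbb E\,\eta_u=\sum_{n\ge1}\mathbb E\,e^{-ut_n}.\tag{7}$$

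A hat will mark the same quantities with the term $k=0$ omitted from $W_n$. Then $\eta_u\le\hat\eta_u$ and $\Phi_L\le\hat\Phi_L$. By (c),

$$\Phi_L(u)\le\tilde w(g_0u)\,\hat\Phi_L(1),\qquad U(u)\le\tilde w(g_0u)\,\hat U(1)\qquad(u\ge1).\tag{8}$$

## III. Statistics of the escape time

The negative moments of $T$ are

$$M_{-s}=\mathbb E\,T^{-s}=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}\Phi_L(u)\,du,\tag{9}$$

and $\nu=M_{-1}$. We take any $s>0$ for which $\mathbb E\,\xi^{-s}<\infty$; for stable rests every $s$ is admissible. Let $G_s=\Gamma(1+s/\beta)/\Gamma(1+s)$ and $b=\mathbb E|(Z_1)_\parallel|^{-\alpha}$. Our main result is that, under (a)–(c) and Eq. (2), as $L\to\infty$,

$$M_{-s}\simeq\begin{cases}
\kappa\,L^{-\alpha}\displaystyle\sum_{n\ge1}\mathbb E\,t_n^{-s}, & sz>\alpha,\ \alpha<2 & \text{(single jump)},\\[3mm]
\dfrac{\kappa Kz}{\Gamma(s)}\,L^{-\alpha}\ln L, & sz=\alpha,\ \alpha<2 & \text{(critical)},\\[3mm]
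G_s\,\mathbb E\big[B_\sigma^{-s/\beta}\big]\,L^{-sz}, & 0<sz<\alpha,\ \text{or } \alpha=2,\ z>0 & \text{(collective)},\\[2mm]
G_s\,(\alpha b\ln L)^{-s/\beta}, & z=0 & \text{(marginal)},\\[2mm]
\mathbb E\,t_\infty^{-s}, & z<0 & \text{(saturated)}.
\end{cases}\tag{10}$$

The times $t_n$ and $t_\infty=\lim t_n$ refer to the walk without a barrier. All the amplitudes are finite and positive. The three middle ones depend on the jumps and rests only through $Z$ and $\beta$.

We also obtain the distribution of $T$ for $z>0$. On the typical time scale,

$$L^{-z}T\to B_\sigma^{1/\beta}\,\Xi\quad\text{in distribution},\tag{11}$$

where $\Xi$ is independent of $Z$ and $\mathbb E e^{-u\Xi}=e^{-u^\beta}$. At earlier times, and for $\alpha<2$,

$$\mathbb P(T\le t)\simeq\frac{\kappa K}{\Gamma(1+\rho)}\,\frac{t^\rho}{L^\alpha}\qquad(t\to\infty,\ t/L^z\to0).\tag{12}$$

### A. Lifetime and range of the killed walk

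Steps 2–4 below assume $z>0$.

*1. Range up to a stopping time.* For a stopping time $\eta$ let $R(\eta)=\max_{n\le\eta}|X_n|$. We need two bounds of a standard type [14]:

$$\mathbb P(R(\eta)\ge\lambda)\le C\lambda^{-\alpha}\,\mathbb E\eta\quad(\lambda\ge2r_0),\qquad \mathbb E R(\eta)^r\le C\big(1+\mathbb E\eta^{r/\alpha}\big)\quad(0<r<\alpha).\tag{13}$$

Let $f$ be smooth with $0\le f\le1$, equal to zero for $|x|\le1/2$ and to one for $|x|\ge1$. Put $D_\lambda f(x)=\mathbb Ef((x+J)/\lambda)-f(x/\lambda)$. The linear Taylor term cancels by symmetry, and Eq. (3) gives $|D_\lambda f|\le C\lambda^{-\alpha}$. We may assume $\mathbb E\eta<\infty$. If $\eta'$ is the smaller of $\eta$ and the first step with $|X_n|\ge\lambda$, Dynkin's formula gives

$$\mathbb P(R(\eta)\ge\lambda)\le\mathbb Ef(X_{\eta'}/\lambda)=\mathbb E\sum_{n<\eta'}D_\lambda f(X_n),\tag{14}$$

which proves the first bound. Applied to $\min(\eta,\lfloor\lambda^\alpha\rfloor)$, that bound yields

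$$\mathbb P(R(\eta)\ge\lambda)\le\mathbb P(\eta>\lambda^\alpha)+C\lambda^{-\alpha}\,\mathbb E\min(\eta,\lambda^\alpha).$$

Integration with the weight $r\lambda^{r-1}$ gives the second bound. For $\alpha=2$ the second bound holds for all $r>0$, by Burkholder's inequality for stopped sums [15].

*2. Moments of the lifetime.* Write $\|\eta\|_q=(\mathbb E\eta^q)^{1/q}$. We show that for some $q>1$, and for every $q>1$ if $\alpha=2$,

$$\|\hat\eta_u\|_q\le Cu^{-\rho}\qquad(0<u\le1).\tag{15}$$

First let $0\le\gamma<\alpha$. Put $\eta=\min(\hat\eta_u,j)$ and $R=R(\eta)$. By Eq. (6), each term $\psi(ug(X_k))$ with $1\le k<\eta$ is at least $c\min(u^\beta R^{-\gamma},1)$, and these terms add up to at most $\mathcal E$. Therefore

$$\eta\le1+C\mathcal E\,(1+u^{-\beta}R^\gamma).$$

Choose $1<q<q'$ with $\gamma q'<\alpha$. If $\alpha=2$, take instead any $q>1$, and $q'>q$ with $\gamma q'\le2q$. All moments of $\mathcal E$ are finite, so Hölder's inequality and Eq. (13) give

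$$\|\eta\|_q\le Cu^{-\beta}\big(1+\|R^\gamma\|_{q'}\big)\le Cu^{-\beta}\big(1+\|\eta\|_q^{\gamma/\alpha}\big).$$

Since $\gamma/\alpha<1$ and $\|\eta\|_q\le j$, it follows that $\|\eta\|_q\le Cu^{-\beta/(1-\gamma/\alpha)}=Cu^{-\rho}$, uniformly in $j$. Letting $j\to\infty$ gives Eq. (15).

For $\gamma<0$ take $\ell=\lceil u^{-\rho}\rceil$. By the density bound there is an $\epsilon>0$, independent of $u$, such that

$$\mathbb P\big(|(x+S_k)_\parallel|<\epsilon\ell^{1/\alpha}\big)\le1/4\quad\text{for all } x \text{ and } k>\ell.$$

By Markov's inequality, with probability at least $1/2$ the opposite inequality holds at half or more of the steps $\ell<k\le2\ell$. These steps add to $\hat W$ at least

$$\tfrac12c\,\ell\min\big(u^\beta\epsilon^{|\gamma|}\ell^{|\gamma|/\alpha},1\big)\ge c',$$

because $u^\beta\ell^{1+|\gamma|/\alpha}\ge1$. Every block of $2\ell$ steps thus kills the walk with a probability bounded away from zero, wherever it starts. Hence $\mathbb P(\hat\eta_u>2j\ell)\le e^{-cj}$, and Eq. (15) follows.

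Eqs. (13) and (15) imply, for $0<u\le1$ and $L\ge2r_0$,

$$\hat\Phi_L(u)\le C(uL^z)^{-\rho},\qquad\text{and, if }\alpha=2,\qquad\hat\Phi_L(u)\le C_j(uL^z)^{-j}\ \text{ for every } j>0.\tag{16}$$

The second estimate is Markov's inequality for a high moment of $R(\hat\eta_u)$.

*3. Scaling limit.* We show that

$$\Phi_L(vL^{-z})\to\mathbb E\,e^{-v^\beta B_\sigma}\quad(L\to\infty),\qquad U(u)\simeq Ku^{-\rho}\quad(u\to0).\tag{17}$$

By Skorokhod's representation we may assume that $X^L\to Z$ almost surely along any given sequence $L\to\infty$. The exit time of $Z$ from a ball of radius $\lambda$ increases with $\lambda$ and is distributed as $\lambda^\alpha\sigma$. It is therefore almost surely continuous at $\lambda=1$, which implies $L^{-\alpha}N\to\sigma$. This limit does not involve $\theta$.

By homogeneity of $V$,

$$L^{-\beta z}\sum_{k<n}V(X_k)=\int_0^{n/L^\alpha}V(X^L_\tau)\,d\tau.$$

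The term $k=0$ tends to zero, and the integrand tends to $V(Z_\tau)$ for almost all $\tau$. For $\gamma\le0$ the integrand is locally bounded uniformly in $L$. For $\gamma>0$ choose $1<q<\min(\alpha,m)/\gamma$. Eq. (4) gives $\mathbb EV(X^L_\tau)^q\le C\tau^{-\gamma q/\alpha}$ for $\tau\ge L^{-\alpha}$, so the integrand is uniformly integrable over bounded time intervals. In both cases the integrals converge to $B_\tau$ in probability, locally uniformly in $\tau$.

Because $B$ is continuous, the largest term of the rescaled sum tends to zero. We may then replace $\psi(y)$ by $y^\beta$ and obtain

$$W_{\lfloor L^\alpha\tau\rfloor}(vL^{-z})\to v^\beta B_\tau$$

in the same sense. Evaluation at $\tau=L^{-\alpha}N$ proves the first relation (17). Taking $u=L^{-z}$ shows that $\mathbb P(u^\rho\eta_u>\tau)\to\mathbb Ee^{-B_\tau}$. The variables $u^\rho\eta_u$ are uniformly integrable by Eq. (15). Their means therefore converge to $K$, and $0<K<\infty$.

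*4. A single big jump.* For $\alpha<2$ we show that

$$\Phi_L(u)\simeq\kappa L^{-\alpha}U(u)\qquad\text{whenever } uL^z\to\infty\text{ and } u\text{ is bounded}.\tag{18}$$

This is a relation of the kind studied in Ref. [11], but our stopping time has an unbounded mean and depends on the path through the traps.

Put $\eta=\eta_u$, fix $0<\epsilon<1/4$, and let $F$ be the event $R(\eta)\ge\epsilon L$. Eqs. (15) and (17) give $\|\eta\|_q\le CU(u)$, and Eq. (13) gives $\mathbb P(F)\to0$. By Hölder's inequality, $\mathbb E[\eta;F]=o(U(u))$.

Summation over the step at which the escape occurs gives

$$\Phi_L(u)=\mathbb E\sum_{n<\min(N,\eta)}p(X_n),\qquad p(x)=\mathbb P(|x+J|\ge L).$$

Outside $F$ the sum has $\eta$ terms and $|X_n|<\epsilon L$ in each of them. Hence

$$\Phi_L(u)\ge\mathbb P\big(|J|\ge(1+\epsilon)L\big)\,\big(U(u)-\mathbb E[\eta;F]\big).$$

For the upper bound we use Eq. (14) with $\lambda=L$ and with $f$ vanishing for $|x|\le1-\epsilon$. Then $D_Lf(x)\le\mathbb P(|J|\ge(1-2\epsilon)L)$ for $|x|<\epsilon L$, and $D_Lf\le C_\epsilon L^{-\alpha}$ everywhere. Therefore

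$$\Phi_L(u)\le\mathbb P\big(|J|\ge(1-2\epsilon)L\big)\,U(u)+C_\epsilon L^{-\alpha}\,\mathbb E[\eta;F].$$

Eq. (18) follows from Eq. (3) on taking first the stated limit and then $\epsilon\to0$.

### B. Escape rate and first passage distribution

We now evaluate the integral (9). The function $u^{s-1}\tilde w(g_0u)$ is integrable because $\mathbb E\xi^{-s}<\infty$. By Eq. (8), the range $u\ge1$ then contributes at most $C\hat\Phi_L(1)$.

*Single jump regime* ($s>\rho$). By Eq. (18), $L^\alpha\Phi_L(u)\to\kappa U(u)$ for every $u$. The left-hand side is bounded by $Cu^{-\rho}$ for $u\le1$ and by $C\tilde w(g_0u)$ for $u\ge1$. Dominated convergence and Eq. (7) give the first line of Eq. (10).

*Critical regime* ($s=\rho$). Put $\lambda=\ln L$. By Eq. (16) and $\Phi_L\le1$, the ranges $u<\lambda L^{-z}$ and $u>1/\lambda$ contribute $O(L^{-\alpha}\ln\lambda)$. Between them, Eqs. (17) and (18) give $u^{s-1}\Phi_L(u)\simeq\kappa KL^{-\alpha}/u$ uniformly. The integral of $1/u$ over that range is asymptotically $z\ln L$, which gives the second line.

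*Collective regime.* By Eq. (16), the range $u\ge1$ contributes $o(L^{-sz})$. In the remaining integral we substitute $u=vL^{-z}$. The integrand is dominated by $v^{s-1}\min(1,Cv^{-j})$ with some $j>s$, again by Eq. (16). Then Eq. (17) yields

$$L^{sz}M_{-s}\to\frac1{\Gamma(s)}\int_0^\infty v^{s-1}\,\mathbb Ee^{-v^\beta B_\sigma}\,dv=G_s\,\mathbb EB_\sigma^{-s/\beta}.\tag{19}$$

*Marginal regime* ($\gamma=\alpha<m$). With $Y_k=k^{-1/\alpha}X_k$ we have $V(X_k)=V(Y_k)/k$. We first show that

$$\frac1{\ln n}\sum_{k=1}^n\frac{V(Y_k)}k\to b\quad\text{in probability},\tag{20}$$

by the argument used for logarithmic averages in Ref. [16]. By Eq. (4), $\mathbb EV(Y_k)^q$ is bounded for $1<q<m/\alpha$. We may thus replace $V$ by the bounded Lipschitz function $h=\min(V,j)$, with a mean error that vanishes uniformly in $n$ as $j\to\infty$. For $i<k$ the increment $X_k-X_i$ is independent of $Y_i$, and Eq. (13) gives

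$$|\mathrm{Cov}(h(Y_i),h(Y_k))|\le C\,\mathbb E\min(k^{-1/\alpha}|X_i|,1)\le Ck^{-1/2}\,\mathbb E|X_i|^{\alpha/2}\le C(i/k)^{1/2}.$$

The sum of $h(Y_k)/k$ therefore has variance $O(\ln n)$, while its mean is asymptotically $\mathbb Eh(Z_1)\ln n$. This proves Eq. (20).

We also have $\ln N/\ln L\to\alpha$ in probability. Moreover, $\sup_kV(X_k)<\infty$ almost surely, since $\sum_{k\ge1}\mathbb EV(X_k)^q<\infty$. As the sum in Eq. (20) is monotonic in $n$, we conclude that

$$\Phi_L\big(v(\ln L)^{-1/\beta}\big)\to e^{-\alpha bv^\beta}.\tag{21}$$

To pass to the moments we need a bound on $\Phi_L$. Let $f(x)=(1+|x|^2)^{\alpha/4}$. Use Taylor's formula and symmetry for $|J|\le(1+|x|)/2$, and $f(x+J)\le C|J|^{\alpha/2}$ otherwise. Eq. (3) then gives

$$\mathbb Ef(x+J)\le f(x)\big[1+C(1+|x|)^{-\alpha}\big].$$

For $u\le1$, Eq. (6) implies $\psi(ug(x))\ge cu^\beta(1+|x|)^{-\alpha}$. Taking $\epsilon=c_1u^\beta$ with a small constant $c_1$, Jensen's inequality gives

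$$\mathbb Ef(x+J)^\epsilon\le f(x)^\epsilon\,e^{\psi(ug(x))}.$$

Thus $f(X_n)^\epsilon e^{-\hat W_n(u)}$, $n\ge1$, is a nonnegative supermartingale with initial mean at most $C$. Stopping it at $N$ yields

$$\hat\Phi_L(u)\le C\exp(-cu^\beta\ln L)\qquad(u\le1).$$

The range $u\ge1$ is therefore negligible, and Eq. (21) can be integrated by dominated convergence. This gives the fourth line of Eq. (10).

*Saturated regime* ($\gamma>\alpha$). Eq. (2) allows us to choose $\alpha<r<\min(\gamma,m)$. Then $\mathbb E\min(V(X_k),1)\le Ck^{-r/\alpha}$ is summable, so $\sum_kV(X_k)<\infty$ almost surely. Consequently $W_\infty(u)\to0$ as $u\to0$, which means that $t_\infty<\infty$ almost surely. Since $T$ increases to $t_\infty$ and $T\ge g_0\xi_0$, dominated convergence completes the proof of Eq. (10).

Eq. (11) is the first relation (17) read as a convergence of Laplace transforms. For Eq. (12), consider the distribution of $T/t$ multiplied by $L^\alpha t^{-\rho}$. By Eqs. (17) and (18), its Laplace transform tends to $\kappa Kv^{-\rho}$ for every $v>0$. The continuity theorem for Laplace transforms of measures [13] then gives Eq. (12).

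For the rate itself ($s=1$), the regimes are separated by

$$\theta_c=-\alpha\,\frac{1-\beta}{\beta}\qquad\text{and}\qquad\theta_0=-\frac\alpha\beta.\tag{22}$$

For Lévy flights with $\theta>\theta_c$, the rate is determined by particles which leave in one jump after a few rests. The size exponent then equals $\alpha$ whatever the medium. For $\theta_0<\theta<\theta_c$, the early rests are so long relative to the later ones that typical trajectories prevail, and the exponent is $z$. The Gaussian walk has no single jump regime, which is the precise sense in which it differs from Lévy flights.

If $\theta_1<\theta_2$, $\theta_1<\theta_c$ and $\theta_2>\theta_0$, Eq. (10) gives $\nu(\theta_1)/\nu(\theta_2)\to\infty$. A stronger nonhomogeneity then accelerates the escape of Lévy flights. The opposite trend, found in Ref. [1] at $L=10$, cannot persist in large systems in this range. For the value $\beta=1/2$ used there, $\theta_c=-\alpha$ and $\theta_0=-2\alpha$, so all five regimes lie within the parameter range of that study.

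### C. Evaluation of the amplitudes

For noise with independent components, each with the characteristic exponent $|k_i|^\alpha$, we have $\kappa=(2d/\pi)\Gamma(\alpha)\sin(\pi\alpha/2)$. For isotropic noise with the exponent $|k|^\alpha$,

$$\kappa=\frac{2^\alpha\,\Gamma(\frac{d+\alpha}2)}{\Gamma(1-\frac\alpha2)\,\Gamma(\frac d2)}.$$

If the rests are stable, the conditional Laplace transform of $t_n$ is $\exp[-u^\beta\sum_{k<n}V(X_k)]$, and therefore

$$\mathbb E\,t_n^{-s}=G_s\,\mathbb E\Big[\sum_{k<n}V(X_k)\Big]^{-s/\beta}.\tag{23}$$

For a homogeneous medium with $\alpha<2$ and $\beta<1$ this gives

$$\nu\simeq\kappa\,\Gamma(1+1/\beta)\,\zeta(1/\beta)\,L^{-\alpha},\tag{24}$$

where $\zeta$ is the Riemann zeta function. The amplitude is strictly log-convex in $1/\beta$ and diverges at both ends, so it has exactly one minimum. Tabulated values give $\Gamma\zeta\approx3.29$, $3.16$ and $3.47$ at $\beta=1/2$, $4/7$ and $2/3$. The minimum thus lies between $1/2$ and $2/3$, where Ref. [1] observed a plateau of $\nu(\beta)$.

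In the rest of this subsection $Z_\parallel$ is isotropic, with the characteristic exponent $|k|^\alpha$. For $m=1$ this is only a normalisation. The known moments of the isotropic stable law give

$$b=\frac{\Gamma(\frac{m-\alpha}2)}{2^\alpha\,\Gamma(\frac m2)\,\Gamma(1+\frac\alpha2)}.$$

To find $K$ for $\alpha<2$ we use the functional equation method of Kuznetsov and Pardo [17]. Eq. (27) below is a variant of their formulas for entrance laws of self-similar processes. Since $K$ depends only on $Z_\parallel$, we may take $d=m$. Put $a=\alpha-\gamma$, let $\chi=\inf\{\tau:B_\tau>\mathcal E\}$, and define

$$H(r)=\mathbb E|Z_\chi|^r=\int_0^\infty\mathbb E\big[|Z_\tau|^{r-\gamma}e^{-B_\tau}\big]d\tau.$$

Then $H(0)=1$ and $H(\gamma)=\mathbb E\chi=K$.

For $0<r<\alpha$, the variable $R=\sup_{\tau\le\chi}|Z_\tau|$ has a finite moment of order $r$. This follows from Eq. (13), whose proof applies to $Z$ with the generator in place of $D_\lambda$. For $\gamma-\min(\alpha,m)<r\le\gamma$, the integral defining $H$ converges at small $\tau$ by scaling. For $\tau>1$ its integrand is at most $C\,\mathbb Ee^{-B_{\tau-1}}$, by the Markov property. By Hölder's inequality, $H$ is therefore analytic in the strip

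$$\gamma-\min(\alpha,m)<\mathrm{Re}\,r<\alpha\tag{25}$$

and bounded on closed substrips. The strip is wider than $a$.

For $r_*<r<\alpha$, where $r_*=\max(\alpha-m,0)$, the generator of $Z$ maps $|x|^r$ to $\Psi(r)|x|^{r-\alpha}$ in the sense of distributions [18], with

$$\Psi(r)=2^{\alpha-1}r\,\frac{\Gamma(\frac{\alpha-r}2)\,\Gamma(\frac{m+r}2)}{\Gamma(\frac{2-r}2)\,\Gamma(\frac{m+r-\alpha}2)}>0.$$

The transition density is smooth, so $|Z_\tau|^r-\Psi(r)\int_0^\tau|Z_{\tau'}|^{r-\alpha}d\tau'$ is a martingale. We may stop it at $\chi$ because $\mathbb ER^r<\infty$, and we obtain

$$H(r)=\Psi(r)\,H(r-a).\tag{26}$$

Let $\mathcal G(x)=G(x/a;2/a)$, where $G$ is the Barnes double gamma function. The function $\mathcal G$ is entire, has zeros only on the nonpositive real axis, and satisfies $\mathcal G(x+a)=\Gamma(x/2)\mathcal G(x)$ [17]. Substitution shows that Eq. (26) is solved by

$$H_0(r)=(2^{\alpha-1}a)^{r/a}\,\Gamma(1+r/a)\,\frac{\mathcal G(m+a+r)\,\mathcal G(2-r)}{\mathcal G(m-\gamma+r)\,\mathcal G(\alpha-r)},\tag{27}$$

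which is analytic and nonzero in the strip (25). Hence $H/H_0$ extends to an entire function with period $a$.

By Lemma 1 of Ref. [17], for real $p$ and $y=\mathrm{Im}\,x\to\pm\infty$ in a vertical strip,

$$|\mathcal G(x+p)/\mathcal G(x)|=e^{-\pi p|y|/4a}\,|y|^{O(1)}.$$

Together with Stirling's formula, this gives $|H_0|=e^{-\pi|y|/a}|y|^{O(1)}$. A nonconstant Fourier mode of period $a$ grows at least as $e^{2\pi|y|/a}$ in one direction, so $H/H_0$ is constant. Thus $H(r)=H_0(r)/H_0(0)$, and

$$K=(2^{\alpha-1}a)^{\gamma/a}\,\Gamma\!\left(\frac\alpha a\right)\frac{\mathcal G(m+\alpha)\,\mathcal G(m-\gamma)\,\mathcal G(2-\gamma)\,\mathcal G(\alpha)}{\mathcal G(m)\,\mathcal G(m+a)\,\mathcal G(2)\,\mathcal G(a)}.\tag{28}$$

This makes Eq. (12) and the critical amplitude explicit. For $\gamma=0$ it gives $K=1$, as Eq. (5) requires. On the critical line for $\nu$ with $\beta=1/2$ we have $\gamma=a=\alpha/2$, and Eq. (26) gives $K=\Psi(\alpha/2)$. For example, one-dimensional Cauchy flights with $\beta=1/2$ and $\theta=-1$ have $K=1/2$ and $\kappa=2/\pi$, so that

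$$\nu\simeq\frac{\ln L}{\pi L}.$$

For $m=d$, the function $H$ also controls the collective amplitude $A_s=G_s\mathbb EB_\sigma^{-s/\beta}$. Scaling gives $\mathbb P(R\ge\lambda)=\mathbb E\exp(-\lambda^aB_\sigma)$, and hence $\Gamma(1+s)A_s=\mathbb ER^{sz}$. The process $|Z_\tau|^{r'}$ is a submartingale for $r_*<r'<\alpha$. Doob's inequality in the limit $r'\to r_*$ gives, for $r_*<sz<\alpha$,

$$H(sz)\le\Gamma(1+s)\,A_s\le\Big(1-\frac{r_*}{sz}\Big)^{-sz/r_*}H(sz).\tag{29}$$

The factor on the right is to be read as $e$ when $r_*=0$, i.e. when $\alpha\le d$.

For $\alpha=2$ and $m=d$, $A_s$ reduces to a single integral. Let

$$\varphi(y)=\sum_{k\ge0}\frac{\Gamma(1+\mu)\,(y/a^2)^k}{k!\,\Gamma(1+\mu+k)},\qquad\mu=\frac{d-2}a.$$

Then $\varphi(q|x|^a)$ is the regular solution of $\nabla^2\varphi=q|x|^{-\gamma}\varphi$. The Feynman–Kac formula gives $\mathbb Ee^{-qB_\sigma}=1/\varphi(q)$, which can be inserted into Eq. (19).

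### D. Escape rate in the Langevin description

In the continuous model of Refs. [1,4], the position is $x_0+Z_\tau$ and the physical time obeys $dt=g(x_0+Z_\tau)\,\xi(d\tau)$, with a one-sided $\beta$-stable noise $\xi$. We fix $L$ and $x_0$, with $|x_0|<L$ and $x_{0\parallel}\ne0$, and assume $\alpha<2$, $\beta<1$ and $\theta\le0$. As in Eq. (23),

$$M_{-s}=G_s\,\mathbb EI^{-s/\beta},$$

where $I$ is the integral of $V(x_0+Z_\tau)$ up to the exit.

The jumps of $Z$ longer than $2L$ are independent of the rest of the process. For small $\tau$, with probability at least $c\tau$, such a jump occurs before $\tau$ while the rest of the process stays within $|x_{0\parallel}|/2$ of its starting point. On this event $I\le C\tau$. Therefore $\mathbb P(I\le C\tau)\ge c\tau$, and

$$M_{-s}=\infty\quad\text{for all }s\ge\beta.\tag{30}$$

In particular $\nu=\infty$, and this remains true after averaging over $x_0$. The finiteness of $M_{-1}$ stated in Ref. [1] thus holds for the CTRW, but not for the Langevin equations with $\alpha<2$.

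A simulation with a time step $\Delta$ uses $X_n=x_0+Z_{n\Delta}$ and the rests $\Delta^{1/\beta}g(X_n)\xi_n$. It produces the finite value

$$\nu_\Delta=G_1\Delta^{-1/\beta}\,\mathbb E\Big[\sum_{k<N}V(X_k)\Big]^{-1/\beta}.$$

Inside the barrier $V\ge L^{-\gamma}$, and $\mathbb P(N\le n)\le Cn\Delta$. The trajectories with $N>n_0$ therefore contribute at most $C\Delta n_0^{1-1/\beta}$ to the last average.

Now fix $n$ and a small $\epsilon$, and consider the event $N=n$. At least one of the first $n$ increments must exceed $\epsilon$, and two of them do so with probability $O(\Delta^2)$. If the only such increment is not the last one, it must end within $2n\epsilon$ of the barrier. The probability of this, divided by $\Delta$, vanishes as $\Delta\to0$ and then $\epsilon\to0$. In the remaining case, $X_0,\dots,X_{n-1}$ stay within $n\epsilon$ of $x_0$.

It follows that the event $N=n$ contributes $\Delta\,\kappa_L(x_0)\,[nV(x_0)]^{-1/\beta}+o(\Delta)$, where $\kappa_L(x_0)$ is the rate of jumps of $Z$ leading from $x_0$ beyond the barrier. Summing over $n\le n_0$ and letting $n_0\to\infty$, we obtain

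$$\nu_\Delta\simeq\Gamma(1+1/\beta)\,\zeta(1/\beta)\,\frac{\kappa_L(x_0)}{g(x_0)}\,\Delta^{1-1/\beta}\qquad(\Delta\to0).\tag{31}$$

For $\beta=0.9$, the value in Fig. 7 of Ref. [1], the divergence is only $\Delta^{-1/9}$ and can easily be mistaken for convergence.

## IV. Summary and conclusions

We have derived the large-size asymptotics of the escape rate, and of all negative moments of the escape time, for a random walk whose rests are modulated by a power-law trap density. The result, Eq. (10), holds in any dimension, for isotropic and nonisotropic traps, and does not require the jumps or the rests to be exactly stable. It replaces the numerical picture of Ref. [1] by five regimes, determined by the exponent $z=\alpha/\beta+\theta$.

For Lévy flights, the rate follows the typical escape time only when $\theta<\theta_c$. Above $\theta_c$ it is dominated by single jumps and its size exponent does not depend on the medium. At $\theta=-\alpha/\beta$ it decays logarithmically, and for smaller $\theta$ it stays positive however distant the barrier is. The early-time distribution grows as $t^{\alpha/z}$, with a coefficient given in closed form by Eq. (28). In the Langevin limit the rate is infinite for $\alpha<2$, and Eq. (31) describes how its discretised version diverges.

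Three limitations remain. The range in which both $\alpha\ge m$ and $\theta\le-m/\beta$, lying outside that of Ref. [1], has not been treated. The closed forms (28) and (29) require isotropic noise in the directions in which the traps vary. Finally, for $\alpha<2$ the collective amplitude is identified exactly as an average over the stable process, but in terms of special functions we have only the bounds (29).
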